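\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\mathbf p}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\title[Unions of curves without decoupling]{Dimension of unions of curves without decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ham, Ko, Lee, and Oh proved that the translated and dilated copies $x+t\gamma$, $(x,t)\in F$, of a nondegenerate curve in $\R^d$ fill a set of Hausdorff dimension at least $\alpha+1$ if $\dim_H F>\alpha$ and $0<\alpha\le d-1$. We give an elementary proof, which needs no Fourier analysis. Its main ingredient is a minimum principle for the logarithm of the measure of a box, regarded as a function of the side lengths. The same principle yields the restricted projection theorem of Gan, Guo, and Wang.
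\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$, an interval $I$ of positive length, and a smooth curve $\gamma:I\to\R^d$ which is nondegenerate:
\begin{equation}\label{torsion}
\det\big(\gamma'(s),\dots,\gamma^{(d)}(s)\big)\ne0,\qquad s\in I.
\end{equation}
Each set of parameters $F\subset\R^d\times(0,\infty)$ determines a union of curves
\[
\Gamma(F)=\bigcup_{(x,t)\in F}\big(x+t\gamma(I)\big),
\]
and one asks how much dimension can be lost through the overlap of these curves.

The question was first studied for circles in the plane. Circles of all radii fit into a null set (Besicovitch--Rado \cite{BR}, Kinney \cite{Ki}), whereas circles whose centers form a set of positive area do not (Bourgain \cite{Bo}, Marstrand \cite{Ma}). The sharp results for circles are due to Wolff \cite{Wo97,Wo00}; see also \cite{KOV,PYZ,Za} for geometric arguments in the plane. For $d\ge3$ the answer is the following theorem of Ham, Ko, Lee, and Oh \cite[Theorem 1.1]{HKLO}.

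\begin{thm}\label{main}
Let $\gamma$ satisfy \eqref{torsion} and let $0<\alpha\le d-1$. If $F\subset\R^d\times(0,\infty)$ is a Borel set with $\dim_H F>\alpha$, then every set $E\supset\Gamma(F)$ satisfies
\[
\dim_H E\ge\alpha+1.
\]
\end{thm}

In \cite{HKLO} this is deduced from the sharp local smoothing estimate of Ko, Lee, and Oh \cite{KLO}. That estimate is proved by an induction on the degeneracy of the frequency, and it rests on the decoupling theorem of Bourgain, Demeter, and Guth \cite{BDG} (see \cite{GLYZ} for a shorter proof of the latter). Our purpose is to prove Theorem \ref{main} directly, for all $d\ge2$ at once. Beyond basic real analysis, we quote only Frostman's lemma and the Loomis--Whitney inequality. We do not recover the local smoothing estimate, nor the positivity of the Lebesgue measure of $\Gamma(F)$ for $\dim_H F>d-1$ which follows from it.

\subsection*{Boxes along a curve}
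Let $\xi:[0,1]\to\R^{d+1}$ be a smooth curve such that $\xi(s),\xi'(s),\dots,\xi^{(d)}(s)$ are linearly independent for each $s$. It defines moving coordinates
\[
u_k(s,w)=\xi^{(d-k)}(s)\cdot w,\qquad 0\le k\le d,
\]
on $\R^{d+1}$. For $\ba=(a_0,\dots,a_d)\in\R^{d+1}$, consider the box
\[
B_\ba(z,s)=\big\{w:\ |u_k(s,w-z)|\le2^{-a_k}\text{ for }0\le k\le d\big\}.
\]

\begin{defn}
The numbers $\theta_k=a_k-a_{k-1}$, $1\le k\le d$, are the \emph{gaps} of $\ba$. We call $\ba$ \emph{admissible} if $0\le\theta_1\le\dots\le\theta_q\ge\dots\ge\theta_d\ge0$ for some $1\le q\le d$. The admissible vectors form a closed cone $\mathfrak A$.
\end{defn}

Throughout, $|\cdot|$ is the maximum norm of a vector, and $\mathbb B(z,r)$ is the closed ball in this norm. The next theorem says that a bound for the measure of balls passes to typical admissible boxes.

\begin{thm}\label{boxes}
Let $\alpha>0$, and let $\mu$ be a compactly supported probability measure on $\R^{d+1}$ with $\mu(\mathbb B(z,r))\le Cr^\alpha$ for all $z,r$. Let $\epsilon>0$, and let $\bc\in[0,1]^{d+1}$ satisfy $c_0+\dots+c_d\le\alpha$. Then for $\mu\times ds$-almost every $(z,s)$ there is $M<\infty$ such that
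\begin{equation}\label{box-est}
\mu(B_\ba(z,s))\le M\,2^{-\bc\cdot\ba+\epsilon|\ba|},\qquad \ba\in\mathfrak A\cap\Z^{d+1}.
\end{equation}
\end{thm}

The idea is to consider the shape $\ba$ for which \eqref{box-est} fails most badly. If this box is not essentially a ball, we find a slightly different shape which is worse. To deduce Theorem \ref{main}, we show that the overlap of the curves is controlled by arcs pointing in $d$ independent directions. Such arcs spread their mass evenly over a box in $\R^d$, and \eqref{box-est} bounds that mass.

\subsection*{Relation to earlier work}
The closest result to Theorem \ref{boxes} is the restricted projection theorem of Gan, Guo, and Wang \cite{GGW}; see Remark \ref{rmk}. Its proof, like that of the positive measure version of Jeon and Oh \cite{JO}, uses decoupling.

Several of our tools are borrowed. Cohen, Pohoata, and Zakharov \cite{CPZ} encoded incidence problems by limiting Lipschitz submodular functions of several scales, and B\'enard and He \cite{BH} applied submodularity to anisotropic boxes. Arguing at a single typical point is in the spirit of Lutz and Stull \cite{LS}. The estimate \eqref{E3} below is Kaufman's transversality argument \cite{Ka} under a two-ends condition as in Wolff \cite{Wo95}. Section \ref{sec3} uses the broad--narrow method of Bourgain and Guth \cite{BG} and Guth's proof \cite{Gu} of the multilinear Kakeya inequality of Bennett, Carbery, and Tao \cite{BCT}. The step which replaces decoupling, and which appears to be new, is the minimum principle in Proposition \ref{min}.

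\subsubsection*{Organization of the paper}
Section \ref{sec2} contains the proof of Theorem \ref{boxes}, and Section \ref{sec3} that of Theorem \ref{main}.

\subsubsection*{Notation}
We write $\be_0,\dots,\be_d$ for the standard basis of $\R^{d+1}$ and $\one=(1,\dots,1)$. The symbols $\le,\vee,\wedge$ act coordinatewise on vectors. For a function $h$ and $t>0$, we set $D_k^th(\ba)=h(\ba+t\be_k)-h(\ba)$. The Lebesgue measure of a set $S$ is $|S|$.

\section{Proof of Theorem \ref{boxes}}\label{sec2}

The curve $\xi$ enters only through the following observation. Suppose that $a_0\le\dots\le a_d$, and let $\theta$ be the largest gap. For fixed $w$, put $U_k(s)=2^{a_k}u_k(s,w)$ and $U=(U_0,\dots,U_d)$. Then
\begin{equation}\label{ode}
U_k'=2^{\theta_k}U_{k-1}\quad(1\le k\le d),\qquad |U_0'|\lesssim2^{a_0}|w|\lesssim|U|.
\end{equation}
Hence $|U'|\lesssim2^\theta|U|$, and Gronwall's inequality gives
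\begin{equation}\label{const}
|U(s)-U(s_0)|\lesssim2^\theta|s-s_0|\,|U(s_0)|\qquad\text{if }|s-s_0|\le2^{-\theta}.
\end{equation}

\subsection{Profiles}
Given $z\in\supp\mu$ and $s\in[0,1]$, let
\[
H(\ba)=-\log_2\mu(B_\ba(z,s)),\qquad h_N(\ba)=N^{-1}H(N\ba).
\]
A \emph{profile} at $(z,s)$ is a locally uniform limit on $\R^{d+1}$ of $h_N$ along some sequence $N\to\infty$.

\begin{prop}\label{profile}
For almost every $(z,s)$, every sequence $N\to\infty$ has a subsequence along which $h_N$ converges locally uniformly, and every profile $h$ has the following properties.
\begin{enumerate}
\item[(P1)] $0\le D_k^th\le t$.
\item[(P2)] $D_k^th(\ba)$ is nonincreasing in $a_j$ for each $j\ne k$.
\item[(P3)] Suppose that $a_0\le\dots\le a_d$ and that no gap of $\ba$ exceeds $\theta_k$. Then, for $m,l>0$,
\[
D_{k-1}^lh(\ba+m\be_k)>0\quad\Longrightarrow\quad D_k^mh(\ba)\ge m-2l.
\]
\end{enumerate}
\end{prop}

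\begin{proof}
For fixed $s$ and $\ba\in\Z^{d+1}$, the level sets of $w\mapsto(\lfloor2^{a_k}u_k(s,w)\rfloor)_{k}$ partition $\R^{d+1}$ into \emph{$\ba$-cells}. Let $Q_\ba$ be the $\ba$-cell containing $z$, and write $B_\ba=B_\ba(z,s)$. Then $Q_\ba\subset B_\ba$, and $\mu(Q_\ba)>0$ almost everywhere. We prove three estimates, in which $\ba,\bb\in\Z^{d+1}$ and $m,l\ge0$ are integers.

First, if $\ba\le\bb$, then
\begin{equation}\label{E1}
\int\frac{\mu(B_\ba)}{\mu(Q_\bb)}\,d\mu(z)\lesssim2^{\one\cdot(\bb-\ba)}.
\end{equation}
Indeed, by Fubini's theorem the integral equals $\int\int_{B_\ba(w,s)}\mu(Q_\bb)^{-1}d\mu(z)\,d\mu(w)$. The inner integral is at most the number of $\bb$-cells meeting $B_\ba(w,s)$.

Second,
\begin{equation}\label{E2}
\int\frac{\mu(Q_\ba)\,\mu(Q_\bb)}{\mu(Q_{\ba\vee\bb})\,\mu(Q_{\ba\wedge\bb})}\,d\mu(z)\le1.
\end{equation}
Indeed, each $(\ba\vee\bb)$-cell is the intersection of an $\ba$-cell $Q$ and a $\bb$-cell $Q'$ lying in the same $(\ba\wedge\bb)$-cell $R$. So the integral is at most
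\[
\sum_{R:\,\mu(R)>0}\ \sum_{Q,Q'\subset R}\frac{\mu(Q)\mu(Q')}{\mu(R)}=\sum_R\mu(R)=1.
\]

Third, let $a_0\le\dots\le a_d$, with largest gap $\theta$, and let $1\le k\le d$. Fix $z\in\supp\mu$ and put $A(s)=B_{\ba+m\be_k}\setminus B_{\ba+m\be_k+l\be_{k-1}}$. Then
\begin{equation}\label{E3}
\int_0^1\frac{\mu(A(s))}{\mu(B_{\ba-\one})}\,ds\lesssim2^{2l-m+\theta-\theta_k}.
\end{equation}
To see this, divide $[0,1]$ into intervals $J$ of length comparable to $c2^{-\theta-l}$, where $c$ is a small constant. Suppose $w\in A(s_0)$ for some $s_0\in J$, and form $U$ from $w-z$. Then $|U(s_0)|\le1$ and $|U_{k-1}(s_0)|>2^{-l}$. By \eqref{const}, we have $|U|\le2$ and $|U_{k-1}|\ge2^{-l-1}$ throughout $J$. The first bound says that $w$ lies in $W=\bigcap_{s\in J}B_{\ba-\one}(z,s)$, which is a neighborhood of $z$. The second bound and \eqref{ode} give $|U_k'|\ge2^{\theta_k-l-1}$ on $J$, so
\[
|\{s\in J:w\in A(s)\}|\le|\{s\in J:|U_k(s)|\le2^{-m}\}|\lesssim2^{l-m-\theta_k}.
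\]
Integrating over $w\in W$, we get $\int_J\mu(A(s))\,ds\lesssim2^{l-m-\theta_k}\mu(W)$. Since $\mu(W)\le\mu(B_{\ba-\one})$ for $s\in J$, summation over the $O(2^{\theta+l})$ intervals yields \eqref{E3}.

Each of the three estimates has at most $2d+2$ unbounded integer parameters. Let $T$ be one plus the largest of their absolute values. Divide each integrand by the right hand side and by $T^{2d+3}$, and sum over all parameters. The sum is integrable in $(z,s)$, so it is finite almost everywhere. Thus, at almost every $(z,s)$, each integrand is at most $C(z,s)T^{2d+3}$ times the right hand side. Fix such a point and take logarithms. For parameters of size $O(N)$, \eqref{E1} gives
\[
-\log_2\mu(Q_\ba)=H(\ba)+O(\log N),\qquad 0\le H(\bb)-H(\ba)\le\one\cdot(\bb-\ba)+O(\log N)
\]
for $\ba\le\bb$. Since $H$ is monotone, the second relation also holds for real $\ba\le\bb$. Thus $h_N(0)\to0$, and on bounded sets the functions $h_N$ are uniformly Lipschitz up to an error $o(1)$. The Arzel\`a--Ascoli argument gives the convergent subsequences, and the limits satisfy (P1).

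From \eqref{E2} we get $h(\ba\vee\bb)+h(\ba\wedge\bb)\le h(\ba)+h(\bb)$. Applied to $\ba+t\be_k$ and $\ba+t'\be_j$, this is (P2).

For (P3), use \eqref{E3} with the integer parts of $N\ba$, $Nm$, and $Nl$, for which $\theta-\theta_k\le2$. By the hypothesis of (P3), for large $N$ in our sequence the box removed in the definition of $A(s)$ carries at most half of the mass of the larger box. Therefore
\[
H(N\ba+Nm\be_k)-H(N\ba)\ge N(m-2l)-O(\log N),
\]
and (P3) follows.
\end{proof}

\subsection{A minimum principle}
We now work only with (P1)--(P3).

\begin{prop}\label{min}
Let $h:\R^{d+1}\to\R$ satisfy {\rm(P1)--(P3)}, and let $\bc\in(0,1)^{d+1}$. If $\ba$ minimizes $h(\ba)-\bc\cdot\ba$ over $\mathfrak A\cap[-1,1]^{d+1}$, then $a_0=\dots=a_d$.
\end{prop}

Roughly, (P3) says that $\partial_{k-1}h>0$ forces $\partial_kh=1$ where the $k$-th gap is the largest. We want to iterate this along a run of equal gaps, where $h$ need not be differentiable. We shall therefore average the difference quotients of $h$ and use the next lemma.

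\begin{lem}\label{linear}
Let $n\ge1$, and let $V\subset\R^{n+1}$ be the plane spanned by $(1,\dots,1)$ and $(0,1,\dots,n)$. Suppose that $f:\R^{n+1}\to\R$ satisfies {\rm(P1)}, {\rm(P2)}, and
\[
f(\bx+\bv)=f(\bx)+f(\bv),\qquad \bx\in\R^{n+1},\ \bv\in V.
\]
Then $f$ is linear.
\end{lem}

\begin{proof}
We show by induction on $k\ge0$ that $D_k^tf=\lambda_kt$ for a constant $\lambda_k$. If this holds for all smaller indices, then $D_k^tf$ does not depend on $x_0,\dots,x_{k-1}$. It is also invariant under translation by $V$, and nonincreasing in $x_{k+1},\dots,x_n$. Given $\bx$ and $\bx'$, choose $\bv\in V$ with $x_k+v_k=x_k'$ and with slope so large that $x_j+v_j\ge x_j'$ for all $j>k$. Then
\[
D_k^tf(\bx)=D_k^tf(\bx+\bv)\le D_k^tf(\bx').
\]
By symmetry $D_k^tf$ is constant. Its value is additive and continuous in $t$, so it equals $\lambda_kt$. Finally, $f(0)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{min}]
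Suppose that the largest gap $\theta$ of $\ba$ is positive. Since $\ba$ is admissible, the indices $k$ with $\theta_k=\theta$ form an interval $\{i+1,\dots,j\}$. Set
\[
\bv_0=\sum_{k=i}^j\be_k,\qquad \bv_1=\sum_{k=i}^j(k-i)\be_k,\qquad \bp=\bp(x,y)=\ba+x\bv_0-y\bv_1.
\]
Fix a small $\tau>0$ and let $0\le x\le y\le\tau$. In passing from $\ba$ to $\bp$, the largest gaps all become $\theta-y$. The two neighboring gaps, if present, increase by $x$ and by $(j-i)y-x\ge0$, and the others are unchanged. So $\bp\in\mathfrak A\cap[-1,1]^{d+1}$, and its largest gaps are again those with $i<k\le j$. Likewise $\ba+x\be_i\in\mathfrak A\cap[-1,1]^{d+1}$.

By minimality, the Lipschitz function $\phi(x)=h(\ba+x\be_i)$ satisfies $\phi(x)\ge\phi(0)+c_ix$ on $[0,\tau]$. Hence, for any $\eta\in(0,\tau)$, the set
\[
X=\{x\in(0,\eta):\phi'(x)>0\}
\]
has positive measure. Put $S=X\times(\eta,\tau)$. For $\bx$ in the span of $\be_i,\dots,\be_j$, define
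\[
f_t(\bx)=\frac1{|S|}\iint_S\frac{h(\bp+t\bx)-h(\bp)}t\,dx\,dy.
\]
These functions vanish at $0$ and satisfy (P1) and (P2). So, along some sequence $t\to0$, they converge to a function $f$ with the same properties. If $\bv$ is in the span of $\bv_0,\bv_1$, then $f_t(\bx+\bv)-f_t(\bv)$ is given by the same formula as $f_t(\bx)$, with $S$ translated by $O(t|\bv|)$. The integrand is $O(|\bx|)$, and translation is continuous in $L^1(\R^2)$. Thus $f(\bx+\bv)-f(\bv)=f(\bx)$, and Lemma \ref{linear} shows that
\[
f(\bx)=\lambda_ix_i+\dots+\lambda_jx_j,\qquad 0\le\lambda_k\le1.
\]

We claim that $\lambda_k=1$ for $i<k\le j$. Let $m>2$. For such $k$ and for $(x,y)\in S$, property (P3) gives
\begin{equation}\label{imp}
D_{k-1}^th(\bp+mt\be_k)>0\quad\Longrightarrow\quad D_k^{mt}h(\bp)\ge(m-2)t.
\end{equation}
If $mt\le y-x$, then $\bp+mt\be_{i+1}\le\ba+x\be_i$, with equality in the $i$-th coordinate. So by (P2),
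\[
D_i^th(\bp+mt\be_{i+1})\ge\phi(x+t)-\phi(x)>0
\]
for all small $t$. By \eqref{imp} with $k=i+1$ and Fatou's lemma, $m\lambda_{i+1}\ge m-2$. Next, \eqref{imp} and (P1) imply in all cases that
\[
D_k^{mt}h(\bp)\ge(m-2)\,D_{k-1}^th(\bp+mt\be_k).
\]
Dividing by $t$, averaging over $S$, and passing to the limit, we obtain $m\lambda_k\ge(m-2)\lambda_{k-1}$. Letting $m\to\infty$ gives $1\le\lambda_{i+1}\le\dots\le\lambda_j$, which proves the claim.

Thus $f(-\bv_1)=-\one\cdot\bv_1$. On the other hand, $\bp(x,y)-t\bv_1=\bp(x,y+t)$, so integration in $y$ gives
\[
f(-\bv_1)=\frac1{|S|}\int_X\big[h(\bp(x,\tau))-h(\bp(x,\eta))\big]\,dx=\frac{h(\ba-\tau\bv_1)-h(\ba)+O(\eta)}{\tau-\eta}.
\]
Letting $\eta\to0$, we conclude that
\[
h(\ba-\tau\bv_1)-h(\ba)=-\tau\,\one\cdot\bv_1<-\tau\,\bc\cdot\bv_1.
\]
Since $\ba-\tau\bv_1=\bp(0,\tau)$, this contradicts the minimality of $\ba$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boxes}]
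After moving $\bc$ slightly and halving $\epsilon$, we may assume that $\bc\in(0,1)^{d+1}$, still with $\one\cdot\bc\le\alpha$. Let $(z,s)$ be as in Proposition \ref{profile}. If \eqref{box-est} fails for every $M$, there are $\ba_n\in\mathfrak A$ with $N_n=|\ba_n|\to\infty$ and $H(\ba_n)\le\bc\cdot\ba_n-\epsilon N_n$. Along a subsequence, $\ba_n/N_n$ converges and $h_{N_n}$ tends to a profile $h$. Then the minimum of $h(\ba)-\bc\cdot\ba$ over $\mathfrak A\cap[-1,1]^{d+1}$ is negative. By Proposition \ref{min}, it is attained at a point $b\one$. But $B_{Nb\one}(z,s)$ lies in a ball of radius $O(2^{-Nb})$, and $H\ge0$. Hence $h(b\one)\ge\alpha\max(b,0)\ge\bc\cdot b\one$, a contradiction.
\end{proof}

\begin{rmk}\label{rmk}
Let $1\le m\le d$. Take the last $m$ entries of $\ba$ equal to $N$ and the others equal to a large negative constant. Take the last $m$ entries of $\bc$ equal to $\min(1,\alpha/m)$ and the others equal to $0$. Then \eqref{box-est} shows that, for almost every $s$, the projection of $\mu$ to the span of $\xi(s),\dots,\xi^{(m-1)}(s)$ has lower local dimension at least $\min(m,\alpha)$ almost everywhere. With Frostman's lemma, this gives the main theorem of \cite{GGW}.
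\end{rmk}

\section{Proof of Theorem \ref{main}}\label{sec3}

For $z=(x,t)$, we write $Y(z,s)=x+t\gamma(s)$. We also set $p=d/(d-1)$.

By the countable stability of dimension and a dilation, we may assume that $F\subset\R^d\times[1,2]$. Frostman's lemma for Borel sets \cite[Theorem 8.8]{Mat} provides a probability measure $\mu$, supported on a compact subset of $F$, with $\mu(\mathbb B(z,r))\lesssim r^\alpha$. After passing to a short subarc and reparametrizing it affinely, we may assume that $I=[-1,2]$ and
\begin{equation}\label{vdm}
\big|\det\big(\gamma'(s_1),\dots,\gamma'(s_d)\big)\big|\gtrsim\prod_{i<j}|s_i-s_j|,\qquad s_1,\dots,s_d\in I.
\end{equation}
Indeed, the ratio of the two sides is the absolute value of the determinant of the successive divided differences of $\gamma'$. As all the $s_i$ approach one point, it has a nonzero limit by \eqref{torsion}.

\subsection{Transversal arcs}
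The next lemma is the inductive step in Guth's proof of the multilinear Kakeya inequality \cite{Gu}. We prove it in the form we need.

\begin{lem}\label{kakeya}
Let $s_1,\dots,s_d\in[0,1]$ be distinct, $v_i=\gamma'(s_i)$, and $P=\{\sum\lambda_iv_i:|\lambda_i|\le1\}$. Let $L\ge8$ and $0<\ell\le1/2$, and suppose that
\begin{equation}\label{straight}
\gamma'(s)-v_i\in L^{-1}P\qquad\text{whenever }|s-s_i|\le2\ell.
\end{equation}
Let $\omega$ be a finite measure on $\R^d\times[1,2]$. For $0<r\le\ell$, let $\sigma_i^r$ be the image under $Y$ of $\omega\times ds$ restricted to $\{|s-s_i|\le\ell+r\}$, and set
\[
f_i^r(y)=\frac{\sigma_i^r(y+rP)}{|rP|},\qquad \Lambda(r)=\int\prod_{i=1}^df_i^r(y)^{\frac1{d-1}}\,dy.
\]
Then $\Lambda(r/L)\le C_d\Lambda(r)$, where $C_d\ge1$ depends only on $d$.
\end{lem}

\begin{proof}
By a linear change of variables we may assume that $v_1,\dots,v_d$ is the standard basis. Let $\pi_i$ be the map which omits the $i$-th coordinate. The Loomis--Whitney inequality \cite{LW} states that
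\[
\int_{\R^d}\prod_{i=1}^d F_i(\pi_iy)^{\frac1{d-1}}\,dy\le\prod_{i=1}^d\Big(\int_{\R^{d-1}}F_i\Big)^{\frac1{d-1}},\qquad F_i\ge0.
\]

Put $r'=r/L$. Let $Q$ be an axis-parallel cube of side $r/4$, and let $Q^*=Q+\frac r2P$. For $0\le\tau\le r/4$, the map $(z,s)\mapsto(z,s+\tau/t)$ preserves $\omega\times ds$. If $|s-s_i|\le\ell+r'$, then $|s+\tau/t-s_i|\le\ell+r$, and by \eqref{straight} the map moves $Y$ by an element of $\tau v_i+r'P$. Hence
\[
\sigma_i^{r'}(y+r'P)\le\sigma_i^r(y+\tau v_i+2r'P).
\]
For $y\in Q$ the set on the right lies in $Q^*$, and a given point belongs to it for a set of $\tau$ of measure at most $4r'$. Averaging in $\tau$, we get
\[
f_i^{r'}(y)\le F_i(\pi_iy):=\frac{16r'}{r(2r')^d}\,\sigma_i^r\big\{y'\in Q^*:|\pi_iy'-\pi_iy|\le2r'\big\}.
\]
Here $\int F_i\lesssim_dr^{-1}\sigma_i^r(Q^*)$. Also $Q^*\subset y+rP$ for every $y\in Q$. Therefore
\[
\int_Q\prod_i(f_i^{r'})^{\frac1{d-1}}\lesssim_dr^d\prod_i\big(r^{-d}\sigma_i^r(Q^*)\big)^{\frac1{d-1}}\lesssim_d\int_Q\prod_i(f_i^r)^{\frac1{d-1}}.
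\]
Summing over a tiling of $\R^d$ by such cubes completes the proof.
\end{proof}

\subsection{A measure on the union of curves}
Theorem \ref{main} will follow from the next estimate by H\"older's inequality.

\begin{prop}\label{Lp}
Let $0<\epsilon<1/d$. There is a nonzero finite measure $\nu$, supported on a compact subset of $\Gamma(F)$, such that for all $\delta=2^{-N}$, $N\in\mathbb N$, the function $g(y)=\delta^{-d}\nu(\mathbb B(y,\delta))$ satisfies
\[
\|g\|_{L^p(\R^d)}\lesssim\delta^{\frac{\alpha+1-d}d-2\epsilon}.
\]
\end{prop}

\begin{proof}
Implicit constants may depend on $\gamma,\mu,\epsilon$, but not on $\delta$ or on the intervals below.

\smallskip
\noindent\emph{Step 1: the measure.}
Let $\widetilde\gamma=(\gamma,-1)$. By \eqref{torsion}, the vectors $\widetilde\gamma(s),\dots,\widetilde\gamma^{(d)}(s)$ form a basis of $\R^{d+1}$. Define $\xi(s)$ by $\xi\cdot\widetilde\gamma^{(j)}=0$ for $j<d$ and $\xi\cdot\widetilde\gamma^{(d)}=1$. Repeated differentiation of these relations gives
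\begin{equation}\label{dual}
u_k(s,\widetilde\gamma^{(j)}(s))=0\quad(j<k),\qquad u_k(s,\widetilde\gamma^{(k)}(s))=\pm1.
\end{equation}
In particular, $\xi,\dots,\xi^{(d)}$ are linearly independent. Apply Theorem \ref{boxes} with
\[
\bc=(0,0,\beta,\dots,\beta),\qquad\beta=\alpha/(d-1)\le1.
\]
We obtain a compact set $G\subset\supp\mu\times[0,1)$ of positive $\mu\times ds$ measure on which \eqref{box-est} holds with a single $M$. For a dyadic interval $J\subset[0,1)$, let $\nu_J$ be the image under $Y$ of $\mu\times ds$ restricted to $G\cap\{s\in J\}$, and put $g_J(y)=\delta^{-d}\nu_J(\mathbb B(y,\delta))$. We take $\nu=\nu_{[0,1)}$.

\smallskip
\noindent\emph{Step 2: reduction to transversal arcs.}
Fix a power of two $K$ with $K^\epsilon\ge4d$, and fix $L\ge8$ with $L^\epsilon\ge C_d$. Let $K'\ge4K$ be a power of two, to be chosen in Step 4. If $|J|=\rho$, let $\mathcal T(J)$ be the set of tuples $(J_1,\dots,J_d)$ of dyadic subintervals of $J$, of length $\ell=\rho/K'$ and at mutual distance at least $\rho/K$. We claim that
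\begin{equation}\label{broad}
g^p\lesssim\sum_J|J|^{-\epsilon p}\sum_{\mathcal T(J)}\ \prod_{i=1}^dg_{J_i}^{\frac1{d-1}}.
\end{equation}

Given $y$ with $g(y)>0$, choose $J$ to maximize $|J|^{-\epsilon}g_J(y)$. This is possible since $g_J\le\delta^{-d}|J|$. Then $g(y)\le|J|^{-\epsilon}g_J(y)$, and each of the $K$ dyadic subintervals $J'$ of length $|J|/K$ has $g_{J'}(y)\le g_J(y)/(4d)$. Those with $g_{J'}(y)<g_J(y)/(2K)$ contribute at most half of $g_J(y)$, so there are at least $2d$ others. Among these, select $d$ which are pairwise nonadjacent. Each of them contains a dyadic interval $J_i$ of length $\ell$ with $g_{J_i}(y)\ge g_J(y)/(2K')$. This proves \eqref{broad}.

\smallskip
\noindent\emph{Step 3: the mass of a box.}
Fix $J$, of length $\rho=2^{-b}$ and center $s_J$. Put $r_k=\max(\rho^k,\delta)$ for $0\le k\le d$, and set
\[
\Theta=\Big\{\sum_{k=1}^d\lambda_k\gamma^{(k)}(s_J):|\lambda_k|\le\rho^k\Big\},\qquad
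\Theta^\delta=\Big\{\sum_{k=1}^d\lambda_k\gamma^{(k)}(s_J):|\lambda_k|\le r_k\Big\}.
\]
By Taylor's formula,
\begin{equation}\label{taylor}
\gamma(s)-\gamma(s_J),\quad\rho\gamma'(s),\quad\rho^2\gamma''(s)\ \in\ C\Theta\qquad\text{if }|s-s_J|\le\rho.
\end{equation}
Let $\mu_J$ be the restriction of $\mu$ to $Z_J=\{z:(z,s)\in G\text{ for some }s\in J\}$. We claim that, for any constant $A$ and any $y\in\R^d$,
\begin{equation}\label{mass}
\mu_J\{z:Y(z,s_J)\in y+A\Theta^\delta\}\lesssim_A\delta^{-\epsilon}(r_2\cdots r_d)^\beta.
\end{equation}

We may suppose that the set contains a point $z\in Z_J$; choose $s\in J$ with $(z,s)\in G$. If $z'=(x',t')\in Z_J$ is another point of the set, then
\[
z'-z=(t-t')\widetilde\gamma(s_J)+\big(Y(z',s_J)-Y(z,s_J),0\big)=\sum_{j=0}^dO_A(r_j)\,\widetilde\gamma^{(j)}(s_J).
\]
Since $r_j$ is nonincreasing, \eqref{dual} gives $|u_k(s_J,z'-z)|\lesssim_Ar_k$. Now $r_k=2^{-\min(kb,N)}$, and the vector $(\min(kb,N))_{k=0}^d$ is admissible with gaps at most $b$. So, by \eqref{const}, the same bounds hold with $s$ in place of $s_J$. Thus $z'\in B_\ba(z,s)$, where $a_k=\min(kb,N)-C_A$ for an integer constant $C_A$. Now \eqref{mass} follows from \eqref{box-est}.

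\smallskip
\noindent\emph{Step 4: the multilinear estimate.}
Let $(J_1,\dots,J_d)\in\mathcal T(J)$, let $s_i$ be the center of $J_i$, and let $P$ be as in Lemma \ref{kakeya}. By \eqref{taylor} and \eqref{vdm}, we have $\rho P\subset C\Theta$ and $|\rho P|\gtrsim_K\rho^{d(d+1)/2}\sim|\Theta|$. Cramer's rule then gives $\Theta\subset C_K\rho P$. Hence, by \eqref{taylor}, for $|s-s_i|\le2\ell$ we have
\[
\gamma'(s)-\gamma'(s_i)\in C\ell\rho^{-2}\Theta\subset(CC_K/K')P.
\]
We fix $K'$ so large that \eqref{straight} holds and $\ell P\subset\mathbb B(0,1)$.

Apply Lemma \ref{kakeya} with $\omega$ equal to the convolution, in the variable $x$, of $\mu_J$ with $\delta^{-d}\chi_{\mathbb B(0,2\delta)}$. Let $n$ be the least integer with $L^{-n}\le\delta$, and let $r=\ell L^{-n}$. Then $rP\subset\mathbb B(0,\delta)$. The density of $\sigma_i^r$ is at least $g_{J_i}(y)$ throughout $\mathbb B(y,\delta)$, so $g_{J_i}\le f_i^r$. Using the lemma $n$ times and then H\"older's inequality, we obtain
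\begin{equation}\label{iter}
\int\prod_ig_{J_i}^{\frac1{d-1}}\le C_d^n\Lambda(\ell)\lesssim\delta^{-\epsilon}\max_i\|f_i^\ell\|_1\|f_i^\ell\|_\infty^{p-1}.
\end{equation}
To estimate the right hand side, write
\[
f_i^\ell(y)=\int\!\!\int_{|s-s_i|\le2\ell}\Phi(y-Y(z,s))\,ds\,d\mu_J(z),\qquad\Phi=\frac{\chi_{\mathbb B(0,2\delta)}}{\delta^d}*\frac{\chi_{\ell P}}{|\ell P|}.
\]
Clearly $\|f_i^\ell\|_1\lesssim\rho$. In the basis $\gamma'(s_J),\dots,\gamma^{(d)}(s_J)$, the two factors of $\Phi$ are bounded by constant multiples of normalized indicators of centered coordinate boxes, whose $k$-th sides are comparable to $\delta$ and to $\rho^k$, respectively. Hence $\Phi\lesssim(r_1\cdots r_d)^{-1}\chi_{C\Theta^\delta}$. Moreover, $Y(z,s)-Y(z,s_J)\in C\Theta^\delta$ by \eqref{taylor}. So \eqref{mass} yields
\[
\|f_i^\ell\|_\infty\lesssim\frac\rho{r_1}\,\delta^{-\epsilon}(r_2\cdots r_d)^{\beta-1}\le\min(1,\rho/\delta)\,\delta^{\alpha+1-d-\epsilon},
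\]
where we used $r_k\ge\delta$ and $\beta\le1$.

We insert these bounds into \eqref{iter} and integrate \eqref{broad}. There are $\rho^{-1}$ intervals $J$ of length $\rho$, and $\#\mathcal T(J)\lesssim1$. Since $\epsilon p<p-1$, we get
\begin{align*}
\|g\|_p^p&\lesssim\delta^{(\alpha+1-d)(p-1)-\epsilon p}\sum_{\rho\le1\text{ dyadic}}\rho^{-\epsilon p}\min(1,\rho/\delta)^{p-1}\\
&\lesssim\delta^{(\alpha+1-d)(p-1)-2\epsilon p}.
\end{align*}
This is the desired estimate, as $(p-1)/p=1/d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $E\supset\Gamma(F)$ and $\dim_HE<\alpha+1$. Choose $0<\epsilon<1/d$ with $\dim_HE<\alpha+1-3d\epsilon$, and let $\nu$ be given by Proposition \ref{Lp}. For every $N_0$, we can cover $E$ by sets $E_N$, $N\ge N_0$, where $E_N$ is a union of at most $\delta^{-(\alpha+1-3d\epsilon)}$ balls of radius $\delta=2^{-N}$. Let $E_N'$ be the $\delta$-neighborhood of $E_N$. By H\"older's inequality,
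\[
\nu(E_N)\lesssim\int_{E_N'}g\le|E_N'|^{\frac1d}\|g\|_p\lesssim\delta^{\frac{d-\alpha-1}d+3\epsilon}\,\delta^{\frac{\alpha+1-d}d-2\epsilon}=2^{-N\epsilon}.
\]
Since $\supp\nu\subset E$, it follows that $\nu(\R^d)\lesssim2^{-N_0\epsilon}$ for every $N_0$. This is impossible because $\nu\ne0$.
\end{proof}

\end{document}
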